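\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Bilski--Kucharz approximation theorem for
algebraic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraic complex and let $0\le l\le k$ be integers. Bilski
and Kucharz proved that $\Cc^l$ maps from $|\K|$ to a uniformly retract
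rational real algebraic variety $Y\subset\R^m$ are $\Cc^l$ limits of $\Cc^k$
maps that are regular on every cell. We give a short, self-contained proof.
It uses a regular binary operation, defined near the diagonal of $Y$ in
$\R^m\times\R^m$, whose value lies in $Y$ as soon as one of its arguments
does. This operation combines approximations chosen independently on the
cells, so neither values nor derivatives have to be matched along faces.
\end{abstract}

\section{Introduction}\label{intro}

Real algebraic varieties are understood here as in \cite{BK}. Each of them
is isomorphic to an algebraic set, so the target variety $Y$ will always be
an algebraic subset of some $\R^m$. Topological terms refer to the Euclidean
topology unless the Zariski topology is named.

A map $g:S\to T$ between subsets of $\R^n$ and $\R^m$ is \emph{regular} if
$g=P/Q$ on $S$, where $P$ is a polynomial map and $Q$ is a polynomial with
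no zero in $S$. This agrees with \cite[Definition 1.1]{BK}: if $g(S)\subset
Y$, then $P/Q$ takes values in $Y$ at all points of the Zariski closure of
$S$ where $Q\ne0$.

Even when $Y$ is a sphere, a continuous map into $Y$ need not be a limit of
regular maps. For large classes of targets the only obstruction is the
homotopy class of the map, as shown by Bochnak and Kucharz \cite{BoK} and by
Banecki \cite{Ban}. For uniformly rational targets this obstruction
disappears if piecewise-regular maps are allowed \cite{Ku,BK20}. Bilski and
Kucharz \cite{BK} then showed that the pieces can be prescribed in advance.
We recall their setting.

\begin{df}
An \emph{algebraic cell} in $\R^n$ is the image of a closed simplex under a
regular bijection with regular inverse. Its \emph{faces} are the images of
the faces of the simplex. An \emph{algebraic complex} is a finite family
$\K$ of algebraic cells in $\R^n$, closed under passing to faces, in which
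any two cells meet in a (possibly empty) union of faces of both. The union
of the cells is denoted by $|\K|$. A map defined on $|\K|$ is
\emph{$\K$-regular} if it is regular on each cell.
\end{df}

\begin{df}[\cite{Ban}]\label{urr}
The variety $Y$ is \emph{uniformly retract rational} if it is covered by
Zariski open sets $V$ each of which admits regular maps $i:V\to W$ and
$r:W\to V$ with $r\circ i=\mathrm{id}_V$, where $W$ is Zariski open in some
$\R^p$.
\end{df}

Such a variety is nonsingular \cite[Observation 1.4]{Ban}. A map from a
compact set $S\subset\R^n$ to $Y$ is of \emph{class $\Cc^l$} if it has a
$\Cc^l$ extension to a neighborhood of $S$. Since $Y$ has a tubular
neighborhood, it makes no difference whether the extension takes values in
$Y$ or in $\R^m$. For a $\Cc^l$ map $\varphi$ defined near $S$ put
\[
\|\varphi\|_{S,l}:=\max_{|\alpha|\le l}\ \max_{x\in S}
|\partial^\alpha\varphi(x)|.
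\]
The \emph{$\Cc^l$ topology} on $\Cc^l(S,\R^m)$ is the quotient, under
restriction to $S$, of the topology given by this seminorm, and
$\Cc^l(S,Y)$ carries the subspace topology \cite[Section 2.3]{BK20}.

The purpose of this paper is to give a simpler proof of the main result of
\cite{BK}.

\begin{theorem}[Bilski--Kucharz]\label{main}
Suppose that $Y$ is a uniformly retract rational real algebraic variety,
$\K$ is an algebraic complex in $\R^n$, and $0\le l\le k$ are integers. Then
the $\K$-regular maps $|\K|\to Y$ of class $\Cc^k$ are dense in
$\Cc^l(|\K|,Y)$ for the $\Cc^l$ topology.
\end{theorem}

The proof in \cite{BK} is an induction over skeleta, which produces regular
maps near the cells whose jets agree to high order on common faces. It needs
division and interpolation lemmas on simplices, an ambient straightening of
algebraic cells, and Whitney's extension theorem. It also quotes two theorems
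of Banecki, on strong dominating sprays and on smooth approximation. We use
the following statement instead.

\begin{proposition}\label{mu}
Let $Y\subset\R^m$ be uniformly retract rational. There are a Zariski open
set $\Omega\subset\R^m\times\R^m$, containing $(y,y)$ for every $y\in Y$,
and a regular map $\mu:\Omega\to\R^m$ such that, for all $(y,z)\in\Omega$,
\begin{itemize}
\item[\rm(a)] if $y\in Y$, then $\mu(y,z)\in Y$;
\item[\rm(b)] if $z\in Y$, then $\mu(y,z)=z$.
\end{itemize}
\end{proposition}

It is essential that in each condition the other argument may lie outside
$Y$. Suppose that two maps $g,g'$ into $\R^m$ are close to a map $f$ into
$Y$, that $g$ sends a set $X$ into $Y$, and that $g'$ sends a set $X'$ into
$Y$. Then $\mu(g,g')$ is close to $f$ and sends $X\cup X'$ into $Y$, although
$g$ and $g'$ need not agree anywhere. This observation is the new point of
the proof, and it replaces all the interpolation. The same map $\mu$ gives
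approximation on a single cell and turns uniform approximation into $\Cc^l$
approximation.

\begin{example}
For the unit sphere in $\R^m$ one can take
\[
\mu(y,z)=z+\frac{1-|z|^2}{|y+z|^2}\,(y+z),\qquad y+z\ne0.
\]
When $|y|=1$, this is the projection of $z$ to the sphere from the point
$-y$, which serves as a spray in \cite[Section 2]{Ban}.
\end{example}

The proof relies on two classical results.
\begin{itemize}
\item[(W)] \emph{Weierstrass' theorem} \cite[Section 1.6]{Nar}. A continuous
function on a compact set $S\subset\R^n$ is a uniform limit of polynomials.
If $\varphi$ is of class $\Cc^l$ near $S$, then there are polynomials $p_\nu$
with $\|p_\nu-\varphi\|_{S,l}\to0$.
\item[(\L)] \emph{\L ojasiewicz's inequality} \cite[Corollary 2.6.7]{BCR}. If
$\varphi,\psi$ are continuous semialgebraic functions on a compact
semialgebraic set and $\psi^{-1}(0)\subset\varphi^{-1}(0)$, then
$c|\varphi|^s\le|\psi|$ for some constant $c>0$ and some integer $s\ge1$.
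\end{itemize}

Section~\ref{sec2} proves Proposition~\ref{mu} directly from
Definition~\ref{urr}, adapting Banecki's method of gluing sprays. In
Section~\ref{sec3} we extend regular functions from one cell to the whole
polyhedron. Theorem~\ref{main} is deduced in Section~\ref{sec4}.

\section{Retractions onto uniformly retract rational varieties}\label{sec2}

For $V\subset Y$ write $D_V:=\{(y,y):y\in V\}$.

\begin{df}
A \emph{family of retractions} over a Zariski open set $V\subset Y$ is a
regular map $\rho:N\to Y$, defined on a Zariski open neighborhood $N$ of
$D_V$ in $Y\times\R^m$, such that $\rho(y,z)=z$ whenever $(y,z)\in N$ and
$z\in Y$.
\end{df}

Write such a map as $\rho=P/Q$, where $Q$ has no zero in $N$. After
multiplying $P$ and $Q$ by a polynomial with zero set
$(Y\times\R^m)\setminus N$, we have
\begin{equation}\label{PQ}
N=(Y\times\R^m)\cap\{Q\ne0\},\qquad
P(y,z)=Q(y,z)z\quad\text{for all }y,z\in Y.
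\end{equation}
Put $q(y):=Q(y,y)$. This polynomial has no zero in $V$.

The next two lemmas are modeled on \cite[Section 3]{Ban}. The rescaling in
the first one goes back to Gromov's localization lemma
\cite[Section 3.5]{Gro}.

\begin{lemma}\label{rescale}
With this notation, there are a Zariski open set $M\subset Y\times\R^m$ and
a regular map $\sigma:M\to Y$ with the following properties, where $y\in Y$,
$v\in\R^m$ and $\xi:=y+q(y)^2v$:
\begin{itemize}
\item[\rm(i)] if $q(y)v=0$, then $(y,v)\in M$ and $\sigma(y,v)=y$;
\item[\rm(ii)] if $(y,v)\in M$, then $Q(y,\xi)\,\sigma(y,v)=P(y,\xi)$;
\item[\rm(iii)] if $(y,v)\in M$ and $\xi\in Y$, then $\sigma(y,v)=\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding at $(y,y)$ and using \eqref{PQ}, we find matrices $A,B$, with
entries polynomial in $(y,v)$, such that
\[
Q(y,\xi)=q(y)\bigl(1+q(y)Av\bigr),\qquad
P(y,\xi)=q(y)\bigl(y+q(y)Bv\bigr)
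\]
on $Y\times\R^m$. Define
\[
\sigma(y,v):=\frac{y+q(y)Bv}{1+q(y)Av}
\]
on the set $M$ where the denominator is nonzero. Then (i) and (ii) hold. If
$q(y)\ne0$, then $\sigma(y,v)=\rho(y,\xi)$. If $q(y)=0$, then
$\sigma(y,v)=y=\xi$. In both cases $\sigma(y,v)\in Y$ and (iii) holds.
\end{proof}

\begin{lemma}\label{union}
If there are families of retractions over $V_1$ and over $V_2$, then there
is one over $V:=V_1\cup V_2$.
\end{lemma}

\begin{proof}
Let $P_j,Q_j,q_j,\sigma_j$ be associated with the family over $V_j$. We move
from $y$ part of the way to $z$ by $\sigma_1$, and the rest of the way by
$\sigma_2$. Put
\[
b:=q_2(z)^2,\qquad d:=\frac{z-y}{q_1(y)^2+b},\qquad w:=\sigma_1(y,d).
\]
By Lemma~\ref{rescale}(i), $w$ is a regular map into $Y$ on a Zariski
neighborhood of $D_V$ in $Y\times\R^m$, and $w=z$ on $D_V$.

Let $R$ be the ring of germs along $D_V$ of regular functions on $Y\times Y$,
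taken in the Zariski topology. A germ with no zero in $D_V$ is a unit of $R$.
Since $y+q_1(y)^2d=z-bd$, Lemma~\ref{rescale}(ii) and \eqref{PQ} give
\[
Q_1(y,z)\,w\equiv P_1(y,z)=Q_1(y,z)\,z\pmod{bR^m}.
\]
As $Q_1(y,z)^2+b$ has no zero in $D_V$, the factor $Q_1(y,z)$ is invertible
modulo $b$. Hence
\[
z-w=bu\quad\text{for some }u\in R^m.
\]
On $D_V$ we have $bu=0$, so $q_2(z)u=0$ there. Expanding $q_2(z-bu)$ we get
\[
q_2(w)=q_2(z)\,e,\qquad\text{where }e=1+q_2(z)\langle c,u\rangle
\text{ for some }c\in R^m.
\]
Since $e=1$ on $D_V$, we can define $v:=u/e^2\in R^m$. Then
\[
w+q_2(w)^2v=z\ \text{ in }R^m,\qquad q_2(w)v=0\ \text{ on }D_V.
\]

Represent $v$ as a quotient of polynomials whose denominator has no zero in
$D_V$. This extends $v$ to a Zariski neighborhood of $D_V$ in $Y\times\R^m$.
By Lemma~\ref{rescale}(i), $\rho:=\sigma_2(w,v)$ is a regular map into $Y$ on
a smaller such neighborhood $N$. Shrink $N$ so that $w+q_2(w)^2v=z$ on
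$N\cap(Y\times Y)$. On that set $\rho(y,z)=z$, by Lemma~\ref{rescale}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mu}]
Let $V,W,i,r$ be as in Definition~\ref{urr}. Writing $i$ as a quotient of
polynomials, extend it to a regular map $\tilde\imath:O\to W$, where
$O\subset\R^m$ is Zariski open and $O\cap Y=V$. Then
$(y,z)\mapsto r(\tilde\imath(z))$, defined on $Y\times O$, is a family of
retractions over $V$. Finitely many such sets $V$ cover $Y$. By
Lemma~\ref{union} there is a family of retractions $\rho=P/Q$ over $Y$, and
we may assume \eqref{PQ}.

It remains to let $y$ leave $Y$. Let $I\subset\R[z]$ be the ideal of
polynomials vanishing on $Y$. Choose an $\R$-linear projection
$\pi:\R[z]\to I$, and apply it to polynomial maps componentwise. Write
\[
E(y,z):=P(y,z)-Q(y,z)z=\sum_\alpha y^\alpha E_\alpha(z),\qquad
E'(y,z):=\sum_\alpha y^\alpha(\pi E_\alpha)(z),
\]
and define
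\[
\mu(y,z):=z+\frac{E'(y,z)}{Q(y,z)}\qquad
\text{on }\Omega:=\{Q\ne0\}\subset\R^m\times\R^m.
\]
Condition (b) holds because $E'$ vanishes on $\R^m\times Y$. For fixed
$y\in Y$, the components of $E(y,\cdot)$ belong to $I$ by \eqref{PQ}, so
$E'(y,\cdot)=\pi(E(y,\cdot))=E(y,\cdot)$. Thus $\mu(y,z)=\rho(y,z)\in Y$,
which is (a).
\end{proof}

\begin{remark}
Lemmas~\ref{rescale} and~\ref{union} can be skipped if one grants the
existence of a strong dominating spray $(\sigma,\tau)$, as is done in
\cite[Theorem 4.2]{BK}. After a regular extension of $\tau$, the formula
$\sigma(y,\tau(y,z))$ defines a family of retractions over $Y$.
\end{remark}

\section{Extension of functions from algebraic cells}\label{sec3}

Fix an algebraic complex $\K$ in $\R^n$ and an integer $k\ge0$. Let $\A$ be
the class of all $\Cc^k$ maps from open neighborhoods of $|\K|$ to Euclidean
spaces that are regular on each cell of $\K$. We will show that every cell is
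the zero set in $|\K|$ of a function in $\A$. The first lemma is a form of the
standard device of gaining differentiability by taking high powers (compare
\cite[Section 3]{BK20}).

\begin{lemma}\label{power}
Let $A,B\subset\R^n$ be nonempty compact semialgebraic sets and let $p$ be a
polynomial vanishing on $A\cap B$. Then there is a nonnegative $\Cc^k$
function on $\R^n$ that vanishes on $B$ and equals a power of $p$ on $A$.
\end{lemma}

\begin{proof}
Let $d_A,d_B$ be the distance functions to $A,B$. By (\L), there are $c>0$
and $s\ge1$ such that $\theta:=cp^{2s}$ satisfies $2\theta\le d_A+d_B$ on
$A\cup B$. Put $H:=\{d_A<d_B\}$. By the triangle inequality, the open ball
with center $x$ and radius $\theta(x)$ is contained in $H$ if $x\in A$, and
is disjoint from $H$ if $x\in B$.

Choose a $\Cc^\infty$ function $\phi\ge0$ with integral $1$ and support in
the open unit ball. Define $G:\R^n\times\R\to\R$ by
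\[
G(x,t):=t^{k+1-n}\int_H\phi\Bigl(\frac{x'-x}{t}\Bigr)\,dx'
\quad\text{for }t>0,\qquad G(x,t):=0\quad\text{for }t\le0.
\]
For $t>0$, each differentiation in $x$ or $t$ lowers the exponent of $t$ by
one and replaces $\phi$ by another smooth function with compact support. So
the derivatives of order $j$ are $O(t^{k+1-j})$, uniformly in $x$, and $G$ is
of class $\Cc^k$. The function $G(x,\theta(x))$ equals $\theta(x)^{k+1}$ on
$A$ and $0$ on $B$. It remains to divide it by $c^{k+1}$.
\end{proof}

\begin{lemma}\label{zero}
For every $C\in\K$ there is a nonnegative function $u\in\A$ with
$|\K|\cap u^{-1}(0)=C$.
\end{lemma}

\begin{proof}
A face of a simplex is cut out in that simplex by an affine function. Hence a
face of a cell is cut out in that cell by a regular function, and so by its
numerator. Taking products, we get for all $K,L\in\K$ a polynomial $p_{K,L}$
with $K\cap p_{K,L}^{-1}(0)=K\cap L$.

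Given $a\in|\K|\setminus C$, let $A$ be the union of the cells containing
$a$, and let $B$ be the union of the other cells. Thus $C\subset B$. The
product $p$ of all $p_{K,L}$ with $a\in K$ and $a\notin L$ vanishes on
$A\cap B$ but not at $a$. Lemma~\ref{power} gives a nonnegative function in
$\A$ that vanishes on $C$ and is positive at $a$. Only finitely many triples
$(A,B,p)$ arise as $a$ varies. Let $u$ be the sum of the corresponding
functions.
\end{proof}

We now use $u$ to damp an extension away from the cell, as is done with
regular functions in \cite[Section 4]{Ban}.

\begin{lemma}\label{extend}
Let $f:|\K|\to\R^m$ be continuous, let $C\in\K$, and let $\gamma:C\to\R^m$
be a regular map with $|\gamma-f|<\varepsilon$ on $C$. Then there is
$g\in\A$ with $g=\gamma$ on $C$ and $|g-f|<\varepsilon$ on $|\K|$.
\end{lemma}

\begin{proof}
Write $\gamma=P/Q$. Multiplying $P$ and $Q$ by $Q$, we may assume that
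$Q\ge0$ on $\R^n$ and $Q>0$ on $C$. Take $u$ from Lemma~\ref{zero} and, by
(W), a polynomial map $p$ with $|p-f|<\varepsilon$ on $|\K|$. For every
constant $T>0$ the map
\[
g:=\frac{P+Tup}{Q+Tu}
\]
belongs to $\A$ and equals $\gamma$ on $C$. It satisfies
$|g-f|<\varepsilon$ at each point of $|\K|$ where
\[
|P-Qf|-\varepsilon Q<Tu\,(\varepsilon-|p-f|).
\]
This inequality holds wherever its left side is negative. The remaining
points form a compact set disjoint from $C$, on which
$u\,(\varepsilon-|p-f|)>0$. So it holds on all of $|\K|$ when $T$ is large.
\end{proof}

\section{Approximation of maps on algebraic polyhedra}\label{sec4}

Let $Y$, $\Omega$ and $\mu$ be as in Proposition~\ref{mu}. Suppose that
$g_\nu\to g$ and $h_\nu\to h$ uniformly on a compact set $S$, where $g,h$ are
continuous and $(g,h)(S)\subset\Omega$. Then $\mu(g_\nu,h_\nu)$ is defined on
$S$ for large $\nu$ and tends uniformly to $\mu(g,h)$. We use this without
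further comment.

The next lemma is known for semialgebraic sets \cite[Theorem 1.3]{Ban}. Its
proof is the usual subdivision of a homotopy, as in \cite{Gro,BoK}.

\begin{lemma}\label{cell}
Let $C\subset\R^n$ be compact. A continuous map $f:C\to Y$ that is homotopic
to a regular map is a uniform limit of regular maps $C\to Y$.
\end{lemma}

\begin{proof}
The homotopy has compact image and is uniformly continuous. Hence there are
continuous maps $f_0,\dots,f_s:C\to Y$ with $f_0$ regular, $f_s=f$, and
$(f_{j-1},f_j)(C)\subset\Omega$ for $1\le j\le s$. Suppose that regular maps
$\gamma_\nu:C\to Y$ tend uniformly to $f_{j-1}$. By (W), choose polynomial
maps $p_\nu$ tending uniformly to $f_j$ on $C$. The regular maps
$\mu(\gamma_\nu,p_\nu)$ take values in $Y$ by (a), and tend to
$\mu(f_{j-1},f_j)=f_j$ by (b). The lemma follows by induction on $j$.
\end{proof}

\begin{proposition}\label{uniform}
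Every continuous map $f:|\K|\to Y$ is a uniform limit on $|\K|$ of maps in
$\A$ that send $|\K|$ into $Y$.
\end{proposition}

\begin{proof}
Call a set $X\subset|\K|$ \emph{good} if there are maps $g_\nu\in\A$ with
$g_\nu(X)\subset Y$ that tend to $f$ uniformly on all of $|\K|$. Each cell is
contractible, hence good by Lemmas~\ref{cell} and~\ref{extend}.

Let $X$ and $X'$ be good, with corresponding sequences $g_\nu$ and $g'_\nu$.
For large $\nu$ the maps $\mu(g_\nu,g'_\nu)$ belong to $\A$, and they tend
uniformly on $|\K|$ to $\mu(f,f)=f$. They send $X$ into $Y$ by (a), and $X'$
into $Y$ by (b). Thus $X\cup X'$ is good. Since $\K$ is finite, $|\K|$ is
good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend the given map to a $\Cc^l$ map $f:U\to Y$ on an open neighborhood $U$
of $|\K|$. By Proposition~\ref{uniform}, we can fix one map $h\in\A$ with
$h(|\K|)\subset Y$ and $(h,f)(|\K|)\subset\Omega$. By (W), choose polynomial
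maps $p_\nu$ with $\|p_\nu-f\|_{|\K|,l}\to0$. For large $\nu$ the map
\[
\psi_\nu:=\mu(h,p_\nu)
\]
belongs to $\A$, and it sends $|\K|$ into $Y$ by (a). So its restriction is a
$\K$-regular map $|\K|\to Y$ of class $\Cc^k$. By (b), we have $\mu(h,f)=f$
on a neighborhood of $|\K|$. Since $\mu$ is smooth and $h$ is a fixed map of
class $\Cc^k$ with $k\ge l$, the chain rule gives
\[
\|\psi_\nu-f\|_{|\K|,l}=\|\mu(h,p_\nu)-\mu(h,f)\|_{|\K|,l}\longrightarrow0.
\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to any finite family $\K$ of compact semialgebraic
sets in which every intersection $K\cap L$ is cut out in $K$ by a polynomial,
and to any $\Cc^l$ map $|\K|\to Y$ whose restriction to each member of $\K$
is homotopic to a regular map.
\end{remark}

\begin{remark}
As in the proof in \cite{BK}, the last estimate holds for every $Y$-valued
extension $f$. If $\varphi$ is an $\R^m$-valued $\Cc^l$ extension, then
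$\psi_\nu+\varphi-f$ is a $\Cc^l$ extension of the same approximating map and
is equally close to $\varphi$. One cannot always choose an extension close to
$\varphi$ of class $\Cc^k$, so the reformulation by derivatives in
\cite[Section 1]{BK} should be read with $Y$-valued extensions. For example,
let $Y=\{0\}\subset\R$, $l=1$, $k=2$, and let $|\K|$ be the union of
$[-1,0]\times\{0\}$ and $\{(t,t^2):0\le t\le1\}$. The $\Cc^1$ function
$\varphi=x_2-\max(x_1,0)^2$ vanishes on $|\K|$, whereas every $\Cc^2$
function vanishing on $|\K|$ has zero gradient at the origin.
\end{remark}

\end{document}
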